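\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Lp}{\mathrm L}
\DeclareMathOperator{\dv}{div}

\title[Parabolic operators with spatially periodic coefficients]
{A short proof of the $\mathrm L^2$ reverse H\"older estimate for
parabolic operators with spatially periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nystr\"om recently proved an $\Lp^2$ reverse H\"older estimate, at all
scales, for the Poisson kernel of a symmetric divergence-form parabolic
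operator in the upper half-space. The coefficients are periodic in space and
converge at a square-Dini rate to a trace that is uniformly continuous in
time. We give a short proof of this theorem by reducing it to a bound for the
first moment $\iiint\lambda|u|$ of a solution. At small scales the bound
follows from the known $\Lp^2$ theory for transversally independent
coefficients and an energy estimate on dyadic slabs. At large scales it
follows by summation, because periodicity keeps the first moment bounded in
time. The proof needs no Dirichlet Green function, boundary Harnack
inequality, half-space height coordinate or Carleson perturbation theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Dahlberg~\cite{D} proved that the Poisson kernel of a Lipschitz domain
satisfies a reverse H\"older inequality with exponent two. The Rellich
identity of Jerison and Kenig~\cite{JK} gives the same conclusion for symmetric
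elliptic operators in a half-space whose coefficients do not depend on the
transverse variable $\lambda$. Kenig and Shen~\cite{KS} replaced independence
of $\lambda$ by periodicity and a square-Dini condition, treating the scales
below and above the period separately. For recent large-scale estimates in this
direction, see Shen and Zhuge~\cite{SZ}.

The counterpart of Dahlberg's theorem for the heat equation is due to Fabes and
Salsa~\cite{FS}, and Litsg\aa rd and Nystr\"om~\cite{LN} showed that the
elliptic estimate passes to parabolic operators with time-independent
coefficients. For coefficients $A(x,t)$, Auscher, Egert and Nystr\"om developed
an $\Lp^2$ theory~\cite{AEN} and proved that parabolic measure is an
$A_\infty$ weight~\cite{AEND}. In this generality the exponent two can fail,
even for smooth symmetric coefficients~\cite{Nc}.

Nystr\"om~\cite{N} recovered the exponent two for
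\[
 \cH=\cH_A=\partial_t-\dv\bigl(A(\lambda,x,t)\nabla\bigr)
 \quad\text{in }\R^{n+2}_+=\{(\lambda,x,t):\lambda>0,\ x\in\R^n,\ t\in\R\}
\]
when $A$ is periodic in all spatial variables. At large scales his proof
constructs a positive adjoint solution $\Phi^*=\lambda+O(1)$ vanishing on the
boundary and compares Green functions with it. This is done in
\cite[Sections~3--5]{N} and, in a shorter form, in \cite[Lemma~7.2]{N}. At
small scales it combines \cite{AEN} with the Carleson perturbation theorem for
parabolic measure and a local change of operator.

We give a more direct proof. Apart from classical estimates for parabolic
equations, it uses two published results, both of which are also used
in~\cite{N}: the doubling property of parabolic measure, and the estimate
of~\cite{AEN} for $\lambda$-independent coefficients. They are stated in
Section~\ref{sec:tools} and are not reproved. No result of~\cite{N} is used.

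\subsection{The coefficients and the parabolic geometry}

Let $n\geq1$, and write $X=(\lambda,x)$ and $Z=(X,t)$. The operators $\nabla$
and $\dv$ act in $X$. Every coefficient matrix in this paper is real,
measurable and symmetric, and satisfies
\begin{equation}\label{ell}
 \mu|\xi|^2\leq A\xi\cdot\xi,\qquad |A\xi|\leq\Lambda|\xi|
 \qquad(\xi\in\R^{n+1})
\end{equation}
almost everywhere, with fixed $0<\mu\leq\Lambda$. The adjoint operator is
$\cH^*=-\partial_t-\dv(A\nabla)$. We regard $A$ as defined on all of
$\R^{n+2}$, and spatial periodicity means that
\begin{equation}\label{per}
 A(X+k,t)=A(X,t)\qquad(k\in\mathbb Z^{n+1}).
\end{equation}
For a boundary point $z_0=(x_0,t_0)$ and $r>0$, put
\[
 \Delta_r=\Delta_r(z_0)=B(x_0,r)\times(t_0-r^2,t_0+r^2),
 \qquad T_r=T_r(z_0)=(0,r)\times\Delta_r .
\]
Thus $|\Delta_r|$ is a dimensional multiple of $r^{n+2}$.

\subsection{Parabolic measure and admissible poles}

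Let $\omega^P$ be the parabolic measure of $\cH$ with pole
$P=(\lambda_P,x_P,t_P)$, and let $k^P$ be its density when it has one. The
solution with boundary values $f\in C_0^\infty(\R^n\times\R)$ is
\[
 u_f(P)=\iint f\dd\omega^P .
\]
For $\kappa\geq1$ we consider the poles in
\[
 \cP_{\kappa,r}(z_0)=\bigl\{P\in\R^{n+2}_+:
 \lambda_P+|x_P-x_0|\leq\kappa(t_P-t_0)^{1/2},\ \ t_P-t_0\geq64r^2\bigr\}.
\]
In \cite{N}, constants $0<c_a<1<C_a$ are fixed, and $P$ is called
$M$-admissible for $\Delta_r$ if $\lambda_P\geq Mr$,
$|x_P-x_0|\leq C_a\lambda_P$ and
$c_a\lambda_P^2\leq t_P-t_0\leq C_a\lambda_P^2$. When $c_aM^2\geq64$, every
such pole lies in $\cP_{\kappa,r}(z_0)$ with $\kappa=(1+C_a)c_a^{-1/2}$.

\subsection{The small-scale regularity assumptions}

We assume that there is a matrix $A^0(x,t)$ such that $A^0(\cdot,t)$ is
symmetric and satisfies \eqref{ell} for every $t$, and
\begin{equation}\label{time}
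 \varpi(\rho):=\sup_{|t-s|\leq\rho^2}
 \|A^0(\cdot,t)-A^0(\cdot,s)\|_{\Lp^\infty(\R^n)}\longrightarrow0
 \quad\text{as }\rho\downarrow0.
\end{equation}
With
$\eta(\rho)=\operatorname{ess\,sup}_{0<\lambda\leq\rho}
\|A(\lambda,\cdot,\cdot)-A^0\|_{\Lp^\infty(\R^n\times\R)}$,
we also assume that
\begin{equation}\label{dini}
 \mathfrak D(R):=\Bigl(\int_0^R\eta(\rho)^2\,\frac{\mathrm d\rho}{\rho}
 \Bigr)^{1/2}<\infty\qquad(0<R\leq1).
\end{equation}
The function $\eta$ is nondecreasing, and $\mathfrak D(R)\to0$ as
$R\downarrow0$.

\subsection{Statement of the main results}

The following theorem and corollary contain
\cite[Theorem~1.4 and Corollary~1.5]{N}.

\begin{thm}\label{main}
Assume \eqref{ell}--\eqref{dini}. Then $\omega^P\ll\mathrm dx\dd t$ for every
$P\in\R^{n+2}_+$. Moreover, for every cube $\Delta_r=\Delta_r(z_0)$, $r>0$,
and every $P\in\cP_{\kappa,r}(z_0)$,
\begin{equation}\label{rh}
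 \Bigl(\frac1{|\Delta_r|}\iint_{\Delta_r}(k^P)^2\dd x\dd t\Bigr)^{1/2}
 \leq\frac{C}{|\Delta_r|}\iint_{\Delta_r}k^P\dd x\dd t,
\end{equation}
where $C$ depends only on $n,\mu,\Lambda,\varpi,\mathfrak D$ and $\kappa$.
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses, the $\Lp^2$ Dirichlet problem for $\cH$ is uniquely
solvable in the class of weak solutions with non-tangential maximal function
in $\Lp^2$.
\end{cor}

We say that the \emph{moment estimate} holds at scale $r$ with constant $C_*$
if, for every cube $\Delta_r$ of radius $r$ and every
$f\in C_0^\infty(\Delta_r)$,
\begin{equation}\label{mom}
 \iiint_{T_{3r}}\lambda\,|u_f|\dd Z\leq C_*\,r^2|\Delta_r|^{1/2}\|f\|_2 .
\end{equation}
We deduce Theorem~\ref{main} from the next two results.

\begin{thm}\label{large}
Assume \eqref{ell} and \eqref{per}. If the moment estimate holds at one scale
$r_0\leq1/4$ with constant $C_*$, then it holds at every scale $r\geq r_0$
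with constant $C(n,\mu,\Lambda)\,C_*r_0^{-(n+2)}$.
\end{thm}

\begin{thm}\label{small}
Assume \eqref{ell}, \eqref{time} and \eqref{dini}. There is $r_0\in(0,1/4]$,
depending only on $n,\mu,\Lambda,\varpi,\mathfrak D$, such that the moment
estimate holds at every scale $r\leq r_0$ with a constant $C(n,\mu,\Lambda)$.
\end{thm}

\subsection{Discussion of the proofs}

The moment in \eqref{mom} is strong enough to control $u_f$ at every point
outside $T_{2r}$. Being an $\Lp^1$ quantity, it can also be summed over small
cubes without any orthogonality. The first property rests on the usual
comparison with parabolic measure outside a box, as in~\cite{CFMS}.

\emph{The large-scale estimate.} We show that
$\int\lambda\,\omega^{(X,t)}(\Delta_1)\dd X$ is bounded uniformly in $t$. This
is the analytic form of an optional stopping argument. It requires only an
adjoint solution at bounded distance from $\lambda$ up to a fixed terminal
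time, with no boundary condition. The idea of using such a solution here is
Nystr\"om's, and Lemma~\ref{corrector} is a terminal-value version of
\cite[Lemma~4.1]{N}. The use of correctors in boundary estimates goes back to
Avellaneda and Lin~\cite{AL}.

\emph{The small-scale estimate.} As in~\cite{N}, we freeze $A^0$ outside a
short time interval. We then treat $A-A^0$ as a source and split it into
dyadic slabs in $\lambda$. Below the top of a slab the energy inequality
suffices, and above it the $\lambda$-independent theory applies. The
Cauchy--Schwarz inequality sums the pieces and produces exactly the
square-Dini norm. Square-Dini and Carleson perturbations originate in
\cite{FJK,FKP}; see~\cite{N97} for parabolic measure. Perturbing in the
weighted norm $\|\lambda^{1/2}\nabla u\|_2$ is an idea of Auscher and
Axelsson~\cite{AA}, whose parabolic version is discussed in~\cite{AEN}. The
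slab argument replaces these perturbation theorems in our setting.

\subsection{Organization of the paper}

Section~\ref{sec:tools} lists the quoted results, and
Section~\ref{sec:comparison} contains the comparison lemma.
Theorem~\ref{large} is proved in Section~\ref{sec:large}.
Theorem~\ref{small}, and then Theorem~\ref{main} and its corollary, are proved
in Section~\ref{sec:small}.

\section{Technical tools}\label{sec:tools}

\noindent\textbf{Convention on constants.} The letters $c,C,C_0,C_1$ denote
positive constants depending only on $n,\mu,\Lambda$, unless more is indicated.

\subsection{Energy solutions}

Let $B$ be a coefficient matrix, and let $g\in\Lp^2(\R^{n+2}_+;\R^{n+1})$
vanish for large negative $t$. The variational theory gives a unique
$z=\cG_Bg\in\Lp^2_{\rm loc}(\R;\mathrm H^1_0(\R^{n+1}_+))$ that vanishes for
large negative $t$ and solves $\cH_Bz=\dv g$. Write
$z(\lambda)=z(\lambda,\cdot,\cdot)$. Integrating $\partial_\lambda z$ from the
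boundary, and testing the equation with $z$, we have
\begin{equation}\label{energy}
 \lambda^{-1/2}\|z(\lambda)\|_{\Lp^2(t<T)}
 \leq\|\nabla z\|_{\Lp^2(t<T)}\leq\mu^{-1}\|g\|_{\Lp^2(t<T)}
\end{equation}
for all $\lambda>0$ and $T\leq\infty$. Also $D_t^{1/2}z\in\Lp^2$, where
$D_t^{1/2}$ has symbol $|\tau|^{1/2}$. Indeed, the odd extension of $z$
satisfies $\partial_tz=\dv G$ with $G\in\Lp^2$, so that
$|\tau||\widehat z|^2\leq|\xi\widehat z|\,|\widehat G|$.

For $f\in C_0^\infty(\R^n\times\R)$, the solution $u_f^B$ for $\cH_B$ agrees
with the variational one. That is, $u_f^B=F+\cG_Bg$, where $F$ is a smooth
compactly supported extension of $f$ and $\dv g=-\cH_BF$. Hence $\nabla u_f^B$
and $D_t^{1/2}u_f^B$ belong to $\Lp^2$, and uniqueness gives
\begin{equation}\label{duhamel}
 u_f^{B'}-u_f^{B}=\cG_B\bigl((B'-B)\nabla u_f^{B'}\bigr).
\end{equation}
Variational solutions with smooth compactly supported lateral or initial data
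are continuous up to the boundary. They tend to zero as $|X|\to\infty$,
locally uniformly in $t$, and $u_f^B$ vanishes before the support of $f$. We
may therefore apply the maximum principle to them in unbounded regions.

\subsection{Local estimates, Gaussian bounds and doubling}

We use four classical facts. For the first two, see \cite{M} and
\cite[Chapter~VI]{L}.

\smallskip
(a) \emph{Local boundedness.} If $v\geq0$ is a continuous subsolution in
$Q=B(X,r)\times(t-r^2,t]$, then for every $q>0$,
\begin{equation}\label{moser}
 v(X,t)\leq C(n,\mu,\Lambda,q)\Bigl(\fint_Qv^q\Bigr)^{1/q}.
\end{equation}
This applies to $|u_f|$, extended by zero to $\lambda<0$, whenever $f=0$ on
$Q\cap\{\lambda=0\}$. The adjoint version holds with time reversed.

\smallskip
(b) \emph{Nondegeneracy.} We have
\begin{equation}\label{nondeg}
 \omega^Z(\Delta_{4r})\geq c\qquad(Z\in\overline{T_{2r}},\ \lambda>0).
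\end{equation}
This is the weak Harnack inequality for the supersolution in
$(-4r,4r)\times\Delta_{4r}$ that equals $\omega^Z(\Delta_{4r})$ for
$\lambda>0$ and $1$ for $\lambda\leq0$.

\smallskip
(c) \emph{Gaussian bounds}~\cite{Ar}. The whole-space fundamental solution
satisfies, for $t>s$,
\begin{equation}\label{gauss}
 c\,e^{-C|X-Y|^2/(t-s)}\leq(t-s)^{(n+1)/2}\,\Gamma(X,t;Y,s)
 \leq Ce^{-c|X-Y|^2/(t-s)}.
\end{equation}

(d) \emph{Doubling}~\cite{SY}. If $t_P-t_0\geq16r^2$ and
$\lambda_P+|x_P-x_0|\leq\kappa(t_P-t_0)^{1/2}$, then
\begin{equation}\label{doubling}
 \omega^P(\Delta_{2r}(z_0))\leq C(n,\mu,\Lambda,\kappa)\,
 \omega^P(\Delta_r(z_0)).
\end{equation}

\subsection{Transversally independent coefficients}

Set
\[
 \|v\|_*=\sup_{\lambda>0}\|v(\lambda)\|_{\Lp^2(\R^n\times\R)}
 +\|\lambda^{1/2}\nabla v\|_{\Lp^2(\R^{n+2}_+)} .
\]

\begin{thm}[Auscher, Egert and Nystr\"om~\cite{AEN}]\label{aen}
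There are $\varepsilon_0>0$ and $K<\infty$, depending only on
$n,\mu,\Lambda$, with the following property. Let $B_0=B_0(x)$ and $B=B(x,t)$
be real symmetric matrices satisfying \eqref{ell}, with
$\|B-B_0\|_\infty\leq\varepsilon_0$. Suppose that $\cH_Bv=0$ in $\R^{n+2}_+$,
that $\nabla v,D_t^{1/2}v\in\Lp^2(\R^{n+2}_+)$, and that the trace $v(0)$
belongs to $\Lp^2$. Then $\|v\|_*\leq K\|v(0)\|_2$.
\end{thm}

In the language of \cite{AEN}, this is compatible well-posedness of the
$\Lp^2$ Dirichlet problem with square function control. The adjoint regularity
problem is compatibly well-posed for $B_0$ by Theorem~2.32(vi) there, hence
for $B$ by Theorem~2.19, and Theorem~2.21 passes to the Dirichlet problem by
duality. See also Corollary~2.38 of~\cite{AEN} and the discussion before it.

\section{First moments and comparison with parabolic measure}
\label{sec:comparison}

\begin{lem}\label{compare}
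If $f\in C_0^\infty(\Delta_r)$ and $P\in\R^{n+2}_+\setminus\overline{T_{2r}}$,
then
\[
 |u_f(P)|\leq Cm\,\omega^P(\Delta_{4r}),
 \qquad m:=r^{-(n+4)}\iiint_{T_{3r}}\lambda|u_f|\dd Z.
\]
In particular, if the moment estimate holds at scale $r$ with constant $C_*$,
then
\begin{equation}\label{point}
 |u_f(P)|\leq CC_*|\Delta_r|^{-1/2}\,\omega^P(\Delta_{4r})\,\|f\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $Z=(X,t)$ be a point of $\partial T_{2r}$ in the open half-space, and put
$Q=B(X,r)\times(t-r^2,t]$. Then $Q$ does not meet $\{0\}\times\Delta_r$, and
$Q\cap\R^{n+2}_+\subset T_{3r}$. Extend $u_f$ by zero below the boundary. By
\eqref{moser} with $q=1/3$ and H\"older's inequality,
\[
 |u_f(Z)|\leq C\Bigl(\fint_Q|u_f|^{1/3}\Bigr)^3
 \leq C\Bigl(\fint_Q|\lambda u_f|\Bigr)\Bigl(\fint_Q|\lambda|^{-1/2}\Bigr)^2
 \leq Cm,
\]
because $|Q|\geq cr^{n+3}$ and $\fint_Q|\lambda|^{-1/2}\leq Cr^{-1/2}$. By
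\eqref{nondeg}, it follows that $|u_f(Z)|\leq Cm\,\omega^Z(\Delta_{4r})$ at
all such points. On the rest of the boundary of
$\R^{n+2}_+\setminus\overline{T_{2r}}$ we have $u_f=0$. The maximum principle
in this region gives the first assertion, and \eqref{point} follows by
inserting \eqref{mom}.
\end{proof}

\section{Proof of the large-scale reduction}\label{sec:large}

In this section we assume \eqref{ell} and \eqref{per}.

\begin{lem}\label{corrector}
For every $T\in\R$ there is a continuous function $p$ on $\R^{n+2}$ such that
$\cH^*p=0$ for $t<T$ and $|p-\lambda|\leq C_0$ everywhere.
\end{lem}

\begin{proof}
Let $e_\lambda=\nabla\lambda$. On the torus $\R^{n+1}/\mathbb Z^{n+1}$, solve
\[
 -\partial_t\chi-\dv\bigl(A(e_\lambda+\nabla\chi)\bigr)=0\quad(t<T),
 \qquad\chi(\cdot,T)=0.
\]
The spatial mean of $\chi$ stays zero. Testing with $\chi$ gives
\[
 -\frac{\mathrm d}{\mathrm dt}\|\chi(\cdot,t)\|_2^2
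 +\mu\|\nabla\chi(\cdot,t)\|_2^2\leq\Lambda^2/\mu .
\]
The inequalities of Poincar\'e and Gr\"onwall then show that
$\|\chi(\cdot,t)\|_2\leq C$ for all $t<T$.

For $t>T$, set $\chi=0$ and replace $A$ by $\mu I$. Then $p=\lambda+\chi$ is
an adjoint solution on all of $\R^{n+2}$, and in particular it is continuous.
Given a point $Z_0$ with first coordinate $\lambda_0$, the solution
$p-\lambda_0$ has $\Lp^2$ norm at most $C$ on the unit cylinder at $Z_0$.
Hence $|p(Z_0)-\lambda_0|\leq C_0$ by \eqref{moser}.
\end{proof}

\begin{lem}\label{moment}
For every cube $\Delta_1$ of radius one and every $T\in\R$,
\[
 \int_{\R^{n+1}_+}\lambda\,\omega^{(X,T)}(\Delta_1)\dd X\leq C .
\]
\end{lem}

\begin{proof}
Translations in $(x,t)$ preserve the hypotheses, so we may center $\Delta_1$
at the origin. Choose $\phi\in C_0^\infty(\Delta_2)$ with
$\mathbf 1_{\Delta_1}\leq\phi\leq1$. It suffices to bound the first moment of
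$u=u_\phi\geq0$, which vanishes for $t\leq-4$.

By \eqref{gauss}, $\Gamma(\cdot\,;0,-5)\geq c$ on $\{0\}\times\Delta_2$. The
maximum principle gives $u\leq C\Gamma(\cdot\,;0,-5)$ for $t\geq-4$, and so,
by \eqref{gauss} again,
\begin{equation}\label{early}
 \int_{\R^{n+1}_+}(1+\lambda)\,u(X,t)\dd X\leq C\qquad(t\leq4).
\end{equation}

Now let $T>4$, and let $\psi\in C_0^\infty(\R^{n+1}_+)$ satisfy
$0\leq\psi\leq\lambda$. Let $w$ be the variational solution of $\cH^*w=0$ in
$\R^{n+1}_+\times(-\infty,T)$ with zero lateral values and $w(\cdot,T)=\psi$.
With $p$ as in Lemma~\ref{corrector} we have $p+C_0\geq\lambda$, so the
maximum principle gives
\[
 w\leq p+C_0\leq\lambda+2C_0 .
\]
Both $u$ and $w$ have zero lateral values for $4<t<T$. Testing the equation of
each with the other shows that $\int uw\dd X$ is constant on $[4,T]$. Thus, by
\eqref{early},
\[
 \int\psi\,u(\cdot,T)\dd X=\int w(\cdot,4)\,u(\cdot,4)\dd X
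 \leq\int(\lambda+2C_0)\,u(\cdot,4)\dd X\leq C .
\]
Let $\psi$ increase to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Let $r\geq r_0$ and $f\in C_0^\infty(\Delta_r)$. A smooth nonnegative
partition of unity gives $f=\sum_{j=1}^Nf_j$ with
\[
 f_j\in C_0^\infty(\Delta_{r_0}(z_j)),\qquad N\leq C(r/r_0)^{n+2},
 \qquad\sum_j\|f_j\|_2^2\leq\|f\|_2^2 .
\]
Inside $T_{2r_0}(z_j)$ we estimate $u_{f_j}$ by the hypothesis. Outside its
closure, \eqref{point} and $4r_0\leq1$ give
\[
 |u_{f_j}(Z)|\leq CC_*r_0^{-(n+2)/2}\|f_j\|_2\,\omega^Z(\Delta_1(z_j)).
\]
The box $T_{3r}$ has time length $18r^2$, so Lemma~\ref{moment} yields
\begin{align*}
 \iiint_{T_{3r}}\lambda|u_{f_j}|\dd Z
 &\leq CC_*\bigl(r_0^2\,r_0^{(n+2)/2}+r^2r_0^{-(n+2)/2}\bigr)\|f_j\|_2\\
 &\leq CC_*r^2r_0^{-(n+2)/2}\|f_j\|_2 .
\end{align*}
Finally, sum over $j$ and use
\[
 \sum_j\|f_j\|_2\leq N^{1/2}\|f\|_2
 \leq Cr_0^{-(n+2)/2}|\Delta_r|^{1/2}\|f\|_2 .\qedhere
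\]
\end{proof}

\section{Proof of the small-scale theorem}\label{sec:small}

\subsection{A source in a slab}

\begin{lem}\label{slab}
Let $B$ be as in Theorem~\ref{aen}. If $g\in\Lp^2$ vanishes for $\lambda>h$
and for large negative $t$, then
\[
 \|\cG_Bg\|_*\leq(K+2)\mu^{-1}h^{1/2}\|g\|_2 .
\]
\end{lem}

\begin{proof}
Put $z=\cG_Bg$ and $E=h^{1/2}\|\nabla z\|_2$. By \eqref{energy},
$\|z(\lambda)\|_2\leq E$ for $\lambda\leq h$. Since $B$ does not depend on
$\lambda$, Theorem~\ref{aen} applies to $v(\lambda)=z(\lambda+h)$ and gives
$\|v\|_*\leq KE$. As $\lambda^{1/2}\leq h^{1/2}+(\lambda-h)_+^{1/2}$, we
obtain
\[
 \|z\|_*\leq2E+\|v\|_*\leq(K+2)E.
\]
By \eqref{energy}, $E\leq\mu^{-1}h^{1/2}\|g\|_2$.
\end{proof}

\subsection{Proof of the moment estimate}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $\rho\in(0,1/2]$ satisfy
\begin{equation}\label{rho}
 \varpi(\rho)\leq\varepsilon_0,\qquad C_1\mathfrak D(2\rho)\leq\tfrac12,
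 \qquad\text{where }C_1=\frac{K+2}{\mu}\Bigl(\frac2{\log2}\Bigr)^{1/2},
\end{equation}
and put $r_0=\rho/3$. Let $r\leq r_0$, let $f\in C_0^\infty(\Delta_r(z_0))$,
and set $J=(t_0-\rho^2,t_0+\rho^2)$. Define
\[
 B=\begin{cases}A^0(x,t),&t\in J,\\A^0(x,t_0),&t\notin J,\end{cases}
 \qquad
 \widetilde A=\begin{cases}A,&\lambda\leq\rho\text{ and }t\in J,\\
 B,&\text{otherwise.}\end{cases}
\]
By \eqref{rho}, Theorem~\ref{aen} applies to $B$ with $B_0=A^0(\cdot,t_0)$.
In particular $\|u_f^B\|_*\leq K\|f\|_2$.

\smallskip
\emph{Step 1. From $B$ to $\widetilde A$.} Write
$\widetilde u=u_f^{\widetilde A}$. For $j\geq0$, put
\[
 h_j=2^{-j}\rho,\qquad S_j=\{h_j/2<\lambda\leq h_j\},\qquad
 g_j=\mathbf 1_{S_j}(\widetilde A-B)\nabla\widetilde u .
\]
By \eqref{duhamel} and \eqref{energy},
$\widetilde u-u_f^B=\sum_j\cG_Bg_j$. The series converges in $\Lp^2$ on every
level $\lambda$, and the series of gradients converges in $\Lp^2(\R^{n+2}_+)$.
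The definition and the monotonicity of $\eta$ give
\[
 h_j^{1/2}\|g_j\|_2\leq\sqrt2\,\eta(h_j)
 \|\lambda^{1/2}\nabla\widetilde u\|_{\Lp^2(S_j)},
 \qquad
 \sum_j\eta(h_j)^2\leq\frac{\mathfrak D(2\rho)^2}{\log2}.
\]
Hence, by Lemma~\ref{slab} and the Cauchy--Schwarz inequality,
\[
 \|\widetilde u\|_*\leq K\|f\|_2+\sum_j\|\cG_Bg_j\|_*
 \leq K\|f\|_2+C_1\mathfrak D(2\rho)
 \|\lambda^{1/2}\nabla\widetilde u\|_{\Lp^2(\lambda\leq\rho)} .
\]
The last norm is finite because $\nabla\widetilde u\in\Lp^2$, and it is at
most $\|\widetilde u\|_*$. By \eqref{rho} it can be absorbed, so
$\|\widetilde u\|_*\leq2K\|f\|_2$.

\smallskip
\emph{Step 2. From $\widetilde A$ to $A$.} By \eqref{duhamel},
$\widetilde u-u_f=\cG_Ag$ with $g=(\widetilde A-A)\nabla\widetilde u$. Let
$T=t_0+\rho^2$. Since $\widetilde u$ vanishes before $J$, the field $g$
vanishes on $\{\lambda\leq\rho,\ t<T\}$. Therefore
\[
 \|g\|_{\Lp^2(t<T)}\leq2\Lambda\|\nabla\widetilde u\|_{\Lp^2(\lambda>\rho)}
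 \leq2\Lambda\rho^{-1/2}\|\widetilde u\|_* .
\]
By \eqref{energy} and Step~1, for $0<\lambda\leq\rho$,
\[
 \|u_f(\lambda)\|_{\Lp^2(\R^n\times J)}
 \leq(1+2\Lambda/\mu)\|\widetilde u\|_*\leq C\|f\|_2 .
\]
Since $3r\leq\rho$, we conclude that
\[
 \iiint_{T_{3r}}\lambda|u_f|\dd Z
 \leq\int_0^{3r}\lambda\,|\Delta_{3r}|^{1/2}
 \|u_f(\lambda)\|_{\Lp^2(\Delta_{3r})}\dd\lambda
 \leq Cr^2|\Delta_r|^{1/2}\|f\|_2 .\qedhere
\]
\end{proof}

\subsection{Proof of the global theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{small} and~\ref{large}, the moment estimate holds at all
scales with one constant $C_*=C_*(n,\mu,\Lambda,\varpi,\mathfrak D)$. Let
$P\notin\overline{T_{2r}}$. By \eqref{point}, the functional
$f\mapsto\iint f\dd\omega^P$ on $C_0^\infty(\Delta_r)$ is bounded in the
$\Lp^2$ norm. Hence $\omega^P$ has a density on the open cube $\Delta_r$, and
\begin{equation}\label{weak}
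 \|k^P\|_{\Lp^2(\Delta_r)}\leq CC_*|\Delta_r|^{-1/2}\,\omega^P(\Delta_{4r}).
\end{equation}
For a given $P$ this applies to every cube of radius less than $\lambda_P/2$,
so $\omega^P\ll\mathrm dx\dd t$ on the whole boundary.

If $P\in\cP_{\kappa,r}(z_0)$, then $P\notin\overline{T_{2r}}$, and
\eqref{doubling} applies with the radii $r$ and $2r$. Thus
$\omega^P(\Delta_{4r})\leq C(n,\mu,\Lambda,\kappa)\,\omega^P(\Delta_r)$, and
\eqref{weak} becomes \eqref{rh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We use the same two standard criteria as~\cite{N}. The corkscrew point
$(16R,x_0,t_0+256R^2)$ belongs to $\cP_{2,r}(z)$ for every
$\Delta_r(z)\subset\Delta_R(z_0)$. By Theorem~\ref{main}, parabolic measure is
therefore in the reverse H\"older class $B_2$, which implies solvability of
the $\Lp^2$ Dirichlet problem \cite[Theorem~6.2]{N97},
\cite[Section~1.3]{AEND}. The matrix $A(X,-t)$ satisfies the same hypotheses
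as $A$, so the adjoint parabolic measure is in $B_2$ as well. Together these
two facts imply uniqueness \cite[Remark~1.4]{AEND}.
\end{proof}

\begin{rem}
Periodicity was used only in Lemma~\ref{corrector}, and continuity in time
only through the single inequality $\varpi(\rho)\leq\varepsilon_0$ in
\eqref{rho}. Doubling was needed only to pass from \eqref{weak} to \eqref{rh}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic
equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{AA} P.~Auscher and A.~Axelsson, \emph{Weighted maximal regularity
estimates and solvability of non-smooth elliptic systems I}, Invent. Math.
\textbf{184} (2011), 47--115.

\bibitem{AEND} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{The Dirichlet
problem for second order parabolic operators in divergence form}, J. \'Ec.
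polytech. Math. \textbf{5} (2018), 407--441.

\bibitem{AEN} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{$L^2$
well-posedness of boundary value problems for parabolic systems with
measurable coefficients}, J. Eur. Math. Soc. \textbf{22} (2020), 2943--3058;
arXiv:1607.06246.

\bibitem{AL} M.~Avellaneda and F.-H. Lin, \emph{Compactness methods in the
theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987),
803--847.

\bibitem{CFMS} L.~Caffarelli, E.~Fabes, S.~Mortola and S.~Salsa,
\emph{Boundary behavior of nonnegative solutions of elliptic operators in
divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem{D} B.~E.~J. Dahlberg, \emph{Estimates of harmonic measure}, Arch.
Rational Mech. Anal. \textbf{65} (1977), 275--288.

\bibitem{FJK} E.~Fabes, D.~Jerison and C.~Kenig, \emph{Necessary and
sufficient conditions for absolute continuity of elliptic-harmonic measure},
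Ann. of Math. (2) \textbf{119} (1984), 121--141.

\bibitem{FS} E.~Fabes and S.~Salsa, \emph{Estimates of caloric measure and the
initial-Dirichlet problem for the heat equation in Lipschitz cylinders},
Trans. Amer. Math. Soc. \textbf{279} (1983), 635--650.

\bibitem{FKP} R.~Fefferman, C.~Kenig and J.~Pipher, \emph{The theory of
weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2)
\textbf{134} (1991), 65--124.

\bibitem{JK} D.~Jerison and C.~Kenig, \emph{The Dirichlet problem in
non-smooth domains}, Ann. of Math. (2) \textbf{113} (1981), 367--382.

\bibitem{KS} C.~Kenig and Z.~Shen, \emph{Homogenization of elliptic boundary
value problems in Lipschitz domains}, Math. Ann. \textbf{350} (2011),
867--917.

\bibitem{L} G.~M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{LN} M.~Litsg\aa rd and K.~Nystr\"om, \emph{A structure theorem for
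elliptic and parabolic operators with applications to homogenization of
operators of Kolmogorov type}, Anal. PDE \textbf{16} (2023).

\bibitem{M} J.~Moser, \emph{A Harnack inequality for parabolic differential
equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{N97} K.~Nystr\"om, \emph{The Dirichlet problem for second order
parabolic operators}, Indiana Univ. Math. J. \textbf{46} (1997), 183--245.

\bibitem{N} K.~Nystr\"om, \emph{Solvability of the $\mathrm L^2$ Dirichlet
problem for parabolic operators with spatially periodic coefficients},
arXiv:2609.11626 (2026).

\bibitem{Nc} K.~Nystr\"om, \emph{A counterexample to the global $\mathrm L^2$
Dirichlet estimate for parabolic equations with symmetric coefficients},
arXiv:2612.14813 (2026).

\bibitem{SY} M.~V. Safonov and Y.~Yuan, \emph{Doubling properties for second
order parabolic equations}, Ann. of Math. (2) \textbf{150} (1999), 313--327.

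\bibitem{SZ} Z.~Shen and J.~Zhuge, \emph{Large-scale harmonic measures and
nontangential maximal functions in periodic homogenization},
arXiv:2603.21902 (2026).

\end{thebibliography}

\end{document}
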